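# Automatic right adjoints in the recognition of bialgebroids and weak bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlachányi characterized the forgetful functors of bialgebroids by three conditions: they are monadic, they are essentially strong monoidal, and they have a right adjoint. We show that over a field the third condition follows from the other two when the source category is closed on one side and the base algebra is *tame*. Tame algebras include all noetherian, all countably generated and all reduced commutative algebras. Closedness is unnecessary if there are no measurable cardinals. For weak bialgebras over a field $k$, the right adjoint can be deleted from the characterization if and only if no measurable cardinal exceeds $|k|$. For arbitrary ground rings and base algebras we reduce the third condition to a test on cokernels and copowers of the unit. Counterexamples show that the remaining hypotheses cannot be omitted.

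## 1. Introduction

We work in ZFC. Let $k$ be a nonzero commutative ring and $\mathcal M_k$ its category of modules. All categories and functors are $k$-linear. The product of a monoidal category $(\mathcal C,\Box,\mathbf 1)$ is $k$-bilinear, but is not assumed to preserve colimits. We suppress associativity and unit constraints. A functor is *right exact* if its source has cokernels and it preserves them.

### 1.1. Known results

Let $G:\mathcal C\to\mathcal M_k$ be lax monoidal. Then $R=G\mathbf 1$ is a $k$-algebra, the *base* of $G$, and $G$ lifts canonically to a lax monoidal functor $U:\mathcal C\to{}_R\mathcal M_R$ into bimodules [Sz1, Theorem 2.2]. One calls $G$ *essentially strong* if $U$ is strong monoidal. A *bimonad* is an opmonoidal monad.

**Theorem S (Szlachányi).**

1. [Sz1, Theorem 5.1] *A lax monoidal functor $G:\mathcal C\to\mathcal M_k$ is monoidally equivalent to the forgetful functor $\mathcal M_H\to\mathcal M_k$ of a bialgebroid $H$ if and only if it is monadic, is essentially strong, and has a right adjoint.*
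2. [Sz1, Corollary 6.5] *A functor to $\mathcal M_k$ is equivalent to the forgetful functor of a weak bialgebra if and only if it is monadic, admits a separable Frobenius structure, and has a right adjoint.*
3. [Sz2, Theorem 4.5] *A bimonad on ${}_R\mathcal M_R$ comes from a bialgebroid over $R$ if and only if it has a right adjoint.*

A separable Frobenius structure is a compatible pair of lax monoidal and opmonoidal structures. We only need that such a functor is essentially strong and that its base is a Frobenius algebra [Sz1, Lemmas 6.2 and 6.3].

The right adjoint remains a hypothesis in later work. Bruguières, Lack and Virelizier identify Hopf algebroids with the Hopf monads on bimodules that have a right adjoint [BLV, §7]. The same formulation is used in 2026 in [De, §4]. Ghobadi's classification of Hopf monads on sets assumes that they are finitary [Gh, §4.3].

The cases I know in which the second adjoint is automatic rest on finiteness. They concern right exact functors between finite linear categories (see [DSS, §1]) and strong monoidal functors between rigid categories (see [Sh, §2]). Neither applies to $\mathcal M_k$ or ${}_R\mathcal M_R$. To my knowledge, the hypothesis has not previously been removed from any part of Theorem S.

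### 1.2. New results

The *inner rank* $\operatorname{rk}P$ of an $m\times m$ matrix over a ring is the least $n$ such that $P$ is the product of an $m\times n$ and an $n\times m$ matrix.

**Definition.** A ring $R$ is *tame* if it satisfies at least one of the following.

* **(T1)** Every left ideal is generated by fewer than $2^{\aleph_0}$ elements, or every right ideal is.
* **(T2)** For each $r\ne0$, the inner ranks of the scalar matrices $rI_m$, $m\geq1$, are unbounded.

Condition (T1) covers all one-sided noetherian rings, all countable rings, and all algebras of dimension less than $2^{\aleph_0}$ over a field.

Condition (T2) covers all subrings of products of left artinian rings, hence all reduced commutative rings and all subrings of division rings. Indeed, ring homomorphisms do not increase inner rank. Over a left artinian ring $\Lambda$, if $rI_m=AB$ and $B$ has $n$ rows, then $(\Lambda r)^m$ lies in the span of these rows. So $m\le n\cdot\operatorname{length}(\Lambda)$ when $r\neq0$.

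Write $E_I=\coprod_I\mathbf 1$ for a copower of the unit. We use two alternative conditions.

* **(D)** The copowers $E_I$ exist, and they are preserved by all functors $-\Box X$, or by all functors $X\Box-$.
* **(N)** There is no measurable cardinal; or $k$ is a field, $\dim_kR<\infty$, and there is no measurable cardinal greater than $|k|$.

Condition (D) does not involve $G$. It holds in every category with coproducts that is closed on one side. Condition (N) is consistent relative to ZFC.

**Theorem A.** *Let $G:\mathcal C\to\mathcal M_k$ be monadic and essentially strong, with base $R$. Consider the statements:*

* (a) *$G$ is monoidally equivalent to the forgetful functor of a bialgebroid;*
* (b) *$G$ is right exact and preserves the copowers $E_I$;*
* (c) *$G$ is right exact and preserves the single copower $E_{\mathbb N}$;*
* (d) *$G$ is right exact.*

*Then:*

1. *(a) and (b) are always equivalent, and they imply (D).*
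2. *If (D) or (N) holds, then (a) and (c) are equivalent.*
3. *If (D) or (N) holds and $R$ is tame, then (a) and (d) are equivalent.*
4. *If $k$ is a field, then (d) always holds.*

*In particular, over a field, a monadic essentially strong functor with tame base comes from a bialgebroid if and only if its source satisfies (D).*

The last sentence needs no set-theoretic assumption. For weak bialgebras and bialgebras we determine exactly when the right adjoint can be deleted with nothing put in its place.

**Theorem B.** *For a field $k$, the following are equivalent.*

1. *There is no measurable cardinal greater than $|k|$.*
2. *Every monadic functor to $\mathcal M_k$ with a separable Frobenius structure is equivalent to the forgetful functor of a weak bialgebra.*
3. *Every $k$-linear bimonad on $\mathcal M_k$ comes from a bialgebra.*

*For functors whose source satisfies (D), statement 2 holds unconditionally.*

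**Theorem C.** *Let $R$ be a tame $k$-algebra and $T$ a right exact bimonad on ${}_R\mathcal M_R$. If $T$ is a left or right Hopf monad, or if (N) holds, then $T$ has a right adjoint and so comes from a bialgebroid.*

Right exactness of $T$ is automatic if $R\otimes_kR^{\rm op}$ is semisimple.

**Theorem D (sharpness).** *In each of the following situations there is a monadic essentially strong functor $G:\mathcal C\to\mathcal M_k$ with base $R$ and with no right adjoint.*

1. *$R$ is any nonzero $k$-algebra such that some measurable cardinal exceeds $|R|$. Here $G$ is exact.*
2. *$R=L^{\mathbb N}$, where $L$ is any nonzero $k$-algebra over which the identity matrices have bounded inner rank. Here $G$ is exact, and $\mathcal C$ is a Grothendieck category closed on both sides.*
3. *$R=k=\mathbb Z$. Here $G$ preserves coproducts and (D) holds.*

Part 2 shows that the cardinal $2^{\aleph_0}$ in (T1) is optimal. It also shows that tameness is necessary for bases $L^{\mathbb N}$ with $L$ simple (§4.2). I do not claim that it is necessary for every base.

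Two ideas are borrowed. The extraction of an ultrafilter in Lemma 2.5 follows the proof of the Łoś–Eda theorem on slender modules [EM, III.3]. The use of an ultrapower in §4.1 is modelled on the Trnková–Blass theorem about exact endofunctors of sets [Bl]. The main new steps are Lemmas 2.3, 2.4 and 2.6, in which the monoidal structure forces finiteness.

## 2. Opmonoidal functors and coproducts

In this section $\mathcal C$ is a monoidal category with small coproducts, $R$ is a $k$-algebra, and $U:\mathcal C\to{}_R\mathcal M_R$ is an opmonoidal functor, with structure maps
$$\delta:U(X\Box Y)\to UX\otimes_RUY,\qquad \varepsilon:U\mathbf 1\to R .$$

**Theorem 2.1.**

1. *If $U$ preserves $E_I$, it preserves all $I$-indexed coproducts.*
2. *If $R$ is tame, $U$ preserves countable coproducts.*
3. *Suppose that $U$ preserves $E_{\mathbb N}$. Then $U$ preserves all coproducts in each of these cases:*
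   * (i) *(N) holds;*
   * (ii) *(D) holds, $U$ is strong monoidal, and its underlying functor to $\mathcal M_k$ is representable.*

### Notation

For a morphism $h:X\to Y$ and $x\in UX$, write $hx$ for $U(h)(x)$. This operation is left and right $R$-linear in $x$.

Let $X=\coprod_{i\in I}X_i$, with injections $\iota_i$. For $f\in k^I$ define $e_f:X\to X$ by $e_f\iota_i=f(i)\iota_i$. The map $f\mapsto e_f$ is a $k$-algebra homomorphism. We write $e_S$ when $f$ is the indicator function of $S\subseteq I$, and $e_i$ for $e_{\{i\}}$.

Each $\iota_i$ has a retraction that kills the other summands. Hence the canonical map $\bigoplus UX_i\to UX$ is injective, and its image consists of the $x$ with $x=e_Sx$ for some finite $S$. Thus $U$ preserves the coproduct exactly when every $x\in UX$ has this property.

Let $u_i:\mathbf 1\to E_I$ be the injections. Define $\chi_f:E_I\to\mathbf 1$ by $\chi_fu_i=f(i)\,\mathrm{id}$, with the analogous abbreviations $\chi_S$ and $\chi_i$. Define
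$$\rho:X\to E_I\Box X,\qquad \rho\iota_i=u_i\Box\iota_i .$$
This uses only the universal property of $X$, so it does not require (D). Composing with each $\iota_i$ shows that $(\chi_f\Box X)\rho=e_f$.

If $y\in U(E_I\Box X)$ and $\delta(y)=\sum_{a=1}^nd_a\otimes x_a$, then naturality of $\delta$ and the counit axiom give
$$(\chi_f\Box X)\,y=\sum_{a=1}^n\varepsilon(\chi_fd_a)\,x_a. \tag{1}$$
Taking $y=\rho x$, we find for each $x\in UX$ finitely many $d_a\in UE_I$ and $x_a\in UX$ such that
$$e_f\,x=\sum_{a=1}^n\varepsilon(\chi_fd_a)\,x_a\qquad\text{for all }f\in k^I. \tag{2}$$
This is the finiteness argument familiar from the fundamental theorem of comodules.

**Lemma 2.2.** *If $U$ preserves $E_I$, it preserves all $I$-indexed coproducts.*

*Proof.* Given $x$, choose a finite $S$ such that $d_a=e_Sd_a$ for all the $d_a$ in (2). Then $\chi_{I\setminus S}d_a=0$. So $e_{I\setminus S}x=0$, that is, $x=e_Sx$. ∎

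### Countable coproducts

Consider the following property, which holds whenever $U$ preserves $E_{\mathbb N}$.

* **(F)** For every $d\in UE_{\mathbb N}$, we have $\varepsilon(\chi_id)=0$ for all but finitely many $i$.

**Lemma 2.3.** *If $R$ is tame, then (F) holds.*

*Proof.* Put $E=E_{\mathbb N}$. Suppose that $d\in UE$ and that $r_i=\varepsilon(\chi_id)$ is nonzero for all $i$ in an infinite set $K$.

*Case (T1).* Reversing $\Box$ and replacing $R$ by $R^{\rm op}$ does not change (F), so we may assume the condition on left ideals. The class of modules with fewer than $2^{\aleph_0}$ generators is closed under extensions and quotients. By induction it contains every submodule of $R^n$, and hence every submodule of a finitely generated left module.

Choose a family $(S_t)$ of $2^{\aleph_0}$ infinite subsets of $K$ with pairwise finite intersections. For example, identify $K$ with the infinite binary tree and take its branches.

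By (2), the module $\sum_tR\,e_{S_t}d$ lies in a finitely generated left module. So it has fewer than $2^{\aleph_0}$ generators. Each generator involves only finitely many indices, so some index $t$ is involved in none of them. This gives a relation
$$e_{S_t}d=\sum_{j=1}^pc_j\,e_{S_{t_j}}d,\qquad c_j\in R,\quad t_j\ne t .$$
Choose $i\in S_t\setminus\bigcup_jS_{t_j}$ and apply $e_i$. We get $e_id=0$. Since $\chi_i=\chi_ie_i$, this gives $r_i=0$, a contradiction.

*Case (T2).* Choose pairwise disjoint finite sets $B_i\subset\mathbb N$, for $i\in K$, so large that
$$\operatorname{rk}\big(r_iI_{|B_i|}\big)>i .$$
Define $\psi:E\to E\Box E$ by
$$\psi u_i=\sum_{s\in B_i}u_s\Box u_s\quad(i\in K),\qquad \psi u_i=0\quad(i\notin K).$$
For $s,t\in B_i$, the morphism $(\chi_s\Box\chi_t)\psi$ equals $\chi_i$ if $s=t$, and is zero otherwise.

Write $\delta(\psi d)=\sum_{a=1}^nd_a\otimes d'_a$. Apply (1) to $y=\psi d$, and then apply $\chi_t$ and $\varepsilon$. For all $i\in K$ and $s,t\in B_i$ we obtain
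$$\sum_{a=1}^n\varepsilon(\chi_sd_a)\,\varepsilon(\chi_td'_a)=\begin{cases}r_i&\text{if }s=t,\\0&\text{if }s\ne t.\end{cases}$$
Thus $\operatorname{rk}(r_iI_{|B_i|})\le n$ for every $i\in K$. This is a contradiction for $i\ge n$. ∎

For a coproduct $X=\coprod_IX_i$, put
$$Z(X)=\{z\in UX: e_iz=0\text{ for all }i\in I\}.$$

**Lemma 2.4.** *Assume (F), and let $X=\coprod_IX_i$.*

1. *If $x\in UX$ and $S_0,S_1,\dots\subseteq I$ are pairwise disjoint, then $e_{S_n}x=0$ for all but finitely many $n$. In particular $\{i:e_ix\ne0\}$ is finite.*
2. *If $Z(X)=0$, then $U$ preserves this coproduct.*
3. *If $I$ is countable, then $Z(X)=0$.*

*Proof.* (1) Regroup $X$ as an $\mathbb N$-indexed coproduct, with one summand for each $S_n$ and one for $I\setminus\bigcup S_n$. Apply formula (2) and property (F) to this coproduct.

(2) For $x\in UX$, let $S$ be the finite set $\{i:e_ix\neq0\}$. Then $x-e_Sx\in Z(X)=0$.

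(3) The finite case is clear, so let $I=\mathbb N$ and $z\in Z(X)$. Let $Y=\coprod_{m\in\mathbb N}X$, with injections $v_m$ and idempotents $e^Y_m$. Define
$$\varphi:X\to Y,\qquad \varphi\iota_i=\sum_{m\le i}v_m\iota_i .$$
Then $e^Y_m\varphi=v_m\big(\mathrm{id}-\sum_{i<m}e_i\big)$, so $e_m^Y\varphi z=v_mz$ for every $m$. By part 1, applied to $\varphi z\in UY$, some $v_mz$ is zero. Since $v_m$ is a split monomorphism, $z=0$. ∎

### Arbitrary coproducts

A cardinal $\kappa$ is *measurable* if it is uncountable and carries a nonprincipal $\kappa$-complete ultrafilter. We use the following standard fact [Je, Chapter 10]. Let $\lambda$ be infinite, and suppose that a nonprincipal ultrafilter contains a piece of every partition into at most $\lambda$ pieces. Then there is a measurable cardinal greater than $\lambda$.

**Lemma 2.5.** *If (F) and (N) hold, then $Z(X)=0$ for every coproduct $X=\coprod_I X_i$.*

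*Proof.* Suppose that $0\neq z\in Z(X)$. Call $S\subseteq I$ *null* if $e_Sz=0$. Singletons are null, subsets of null sets are null, and $I$ is not null.

A countable union $S=\bigcup S_n$ of null sets is null. To see this, make the $S_n$ disjoint, regroup $X$ as in Lemma 2.4(1), and apply Lemma 2.4(3) to $e_Sz$.

By Lemma 2.4(1), there is no infinite disjoint family of non-null sets. Hence some non-null set $S$ cannot be split into two non-null sets, since otherwise repeated splitting would produce such a family. Then
$$\{S'\subseteq I: S\setminus S'\text{ is null}\}$$
is a nonprincipal ultrafilter closed under countable intersections. So a measurable cardinal exists. This contradicts the first alternative in (N), and also the second if $k$ is finite.

It remains to treat an infinite field $k$ with $\dim_kR<\infty$. By (2), the linear map $f\mapsto e_fz$ on $k^I$ has finite-dimensional image. Its kernel is therefore a proper ideal of finite codimension, and it contains the indicator function of every point. Choose a maximal ideal $\mathfrak m$ containing it. Then $\mathcal U=\{S:1_S\notin\mathfrak m\}$ is a nonprincipal ultrafilter.

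Given a partition of $I$ into at most $|k|$ pieces, choose $f\in k^I$ whose nonempty fibres are these pieces. Since $k^I/\mathfrak m$ is finite-dimensional, $p(f)\in\mathfrak m$ for some nonzero polynomial $p$. The indicator function of $\{i:p(f(i))\ne0\}$ is a multiple of $p(f)$, so the complementary set lies in $\mathcal U$. That set is a finite union of pieces, so one piece lies in $\mathcal U$. Hence some measurable cardinal exceeds $|k|$, contrary to (N). ∎

**Lemma 2.6.** *Assume (F) and (D). Suppose that $U$ is strong monoidal and that its underlying functor to $\mathcal M_k$ is $\mathcal C(g,-)$. Then $Z(X)=0$ for every coproduct $X=\coprod_I X_i$.*

*Proof.* By symmetry, assume that the functors $-\Box Y$ preserve $E=E_I$. So for every $Y$, the maps $u_i\Box Y:Y\to E\Box Y$ are the injections of a coproduct. Define
$$\alpha:E\Box X\to X,\qquad \alpha(u_i\Box X)=e_i .$$
Composing with the injections of $X$ shows that
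$$\alpha\rho=\mathrm{id}_X,\qquad (E\Box e_i)\rho=\rho e_i .$$

Let $z\in Z(X)$, and write $\delta(\rho z)=\sum_ad_a\otimes x_a$. For each $i$,
$$\sum_ad_a\otimes e_ix_a=\delta(\rho e_iz)=0 .$$
By Lemma 2.4(1), there is a finite set $S$ such that $e_ix_a=0$ for all $a$ and all $i\notin S$. Put $z_a=x_a-e_Sx_a$. Then
$$z_a\in Z(X),\qquad \delta(\rho z)=\sum_ad_a\otimes z_a .$$

Now regard $d_a$ and $z_a$ as morphisms with source $g$, and let $\gamma=\delta^{-1}(\mathrm{id}_g\otimes\mathrm{id}_g):g\to g\Box g$. Naturality gives $\delta^{-1}(d_a\otimes z_a)=(d_a\Box z_a)\gamma$. Therefore
$$z=\alpha\rho z=\sum_a\alpha\,(E\Box z_a)\,(d_a\Box g)\,\gamma .$$
For every $i$,
$$\alpha(E\Box z_a)(u_i\Box g)=\alpha(u_i\Box X)z_a=e_iz_a=0 .$$
The maps $u_i\Box g$ are the injections of a coproduct, so $\alpha(E\Box z_a)=0$. Hence $z=0$. ∎

*Proof of Theorem 2.1.* Part 1 is Lemma 2.2. Part 2 follows from Lemmas 2.3 and 2.4. In part 3, (F) holds, and we combine Lemma 2.4(2) with Lemma 2.5 or Lemma 2.6. ∎

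## 3. The recognition theorems

We use two classical results.

* **Linton** [Li]: a category that is monadic over a cocomplete category and has coequalizers is cocomplete.
* **Eilenberg–Watts:** a right exact, coproduct-preserving functor between module categories is given by tensoring with a bimodule, and so has a right adjoint.

Also recall that the forgetful functor of a monad creates the colimits of any shape that the monad preserves.

### Proof of Theorem A

Let $F$ be the left adjoint of $G$, and put $T=GF$. Then $G\cong\mathcal C(Fk,-)$. Let $U:\mathcal C\to{}_R\mathcal M_R$ be the strong monoidal lift of $G$. It preserves a coproduct if and only if $G$ does.

If $k$ is a field, the additive functor $T$ is exact, because short exact sequences of vector spaces split. Hence $\mathcal C$ has cokernels and $G$ preserves them. This proves part 4.

Clearly (a) ⇒ (b) ⇒ (c) ⇒ (d). Under (a), the functor $U$ is strong monoidal, reflects isomorphisms and preserves coproducts. Since $\otimes_R$ preserves coproducts in each variable, so does $\Box$. Thus (a) implies (D).

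Now assume (d). By Linton's theorem $\mathcal C$ has small coproducts, so Theorem 2.1 applies to $U$. It shows that $G$ preserves all coproducts in each of the following cases:

* (b) holds, by Theorem 2.1(1);
* (c) holds, together with (D) or (N), by Theorem 2.1(3);
* $R$ is tame and (D) or (N) holds, by Theorem 2.1(2) and (3).

In each case $T$ preserves cokernels and coproducts. By Eilenberg–Watts, $T\cong-\otimes_kH$ with $H=Tk$, and the monad structure makes $H$ a $k$-algebra. By monadicity, $G$ is equivalent to the forgetful functor $\mathcal M_H\to\mathcal M_k$, which has the right adjoint $\operatorname{Hom}_k(H,-)$. Theorem S(1) now gives (a). ∎

### Proof of Theorem C

Let $\mathcal C$ be the category of $T$-algebras and $U:\mathcal C\to{}_R\mathcal M_R$ its strict monoidal forgetful functor. Since $T$ is right exact, $\mathcal C$ has cokernels, and hence coproducts. The underlying functor to $\mathcal M_k$ is represented by the free $T$-algebra on $R\otimes_kR$.

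The algebras over a left (respectively right) Hopf monad on a left (respectively right) closed monoidal category form a category closed on the same side [BLV, §3]. So (D) holds in the Hopf case.

In either case, Theorem 2.1(2) and (3) show that $U$ preserves coproducts. So does $T$, which is the composite of $U$ with its left adjoint. Apply Eilenberg–Watts and Theorem S(3). ∎

### Proof of Theorem B

A separable Frobenius functor is essentially strong, and its base is a Frobenius algebra over the field $k$. The base is therefore finite-dimensional, and in particular tame. Suppose that the functor is monadic, and that either (D) or statement 1 holds. Then Theorem A gives it a right adjoint, and Theorem S(2) applies. This proves 1 ⇒ 2 and the final assertion.

Theorem C with $R=k$ gives 1 ⇒ 3, since a bialgebroid over $k$ is a bialgebra.

Suppose that statement 1 fails. Theorem D(1), proved below, gives a monadic strong monoidal functor $G:\mathcal C\to\mathcal M_k$ with no right adjoint. A strong monoidal structure together with its inverse is a separable Frobenius structure, so statement 2 fails. The monad of $G$ is a bimonad [Sz2]. If it came from a bialgebra, $G$ would be equivalent to the forgetful functor of an algebra and would have a right adjoint. So statement 3 fails. ∎

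## 4. Sharpness: proof of Theorem D

Let $M$ be a right module and $N$ a left module over a ring $\Lambda$. For a finite row $m$ over $M$ and a column $n$ over $N$ of the same length, write $m\otimes n=\sum_am_a\otimes n_a$. We need the classical criterion for the vanishing of a tensor.

**Lemma 4.1.** *We have $m\otimes n=0$ in $M\otimes_\Lambda N$ if and only if there are a finite row $y$ over $M$, a finite column $z$ over $N$, and matrices $P,Q$ over $\Lambda$ such that*
$$m=yP,\qquad yQ=0,\qquad Pn+Qz=0. \tag{3}$$

*Proof.* Given (3), we have $m\otimes n=y\otimes Pn=-yQ\otimes z=0$.

Conversely, choose a surjection $\Phi\to N$ from a free module, with a column $f$ of distinct basis vectors mapping to $n$. By right exactness, $m\otimes f=y\otimes w$ in $M\otimes_\Lambda\Phi$, for some row $y$ and some column $w$ over the kernel. Write $w=Pf+Qf'$, where $f'$ is a column of further distinct basis vectors. Comparing coefficients gives $m=yP$ and $yQ=0$. Let $z$ be the image of $f'$ in $N$. Then $Pn+Qz$ is the image of $w$, which is zero. ∎

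We also use a special case of Beck's theorem [ML, VI.7]: a right exact functor between additive categories that has a left adjoint and reflects isomorphisms is monadic.

### 4.1. Measurable cardinals

Let $\kappa>|R|$ be measurable, and let $\mathcal U$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Every function from $\kappa$ to a set of cardinality less than $\kappa$ is constant on a member of $\mathcal U$.

The ultrapower $JM=M^\kappa/\mathcal U$ is an exact endofunctor of ${}_R\mathcal M_R$. It is lax monoidal through the diagonal $R\to JR$ and the map
$$\theta:JM\otimes_RJN\to J(M\otimes_RN),\qquad [m_i]\otimes[n_i]\mapsto[m_i\otimes n_i].$$

**The functor $J$ is strong monoidal.** The diagonal is bijective because $|R|<\kappa$. In a $\kappa$-indexed family of tensors, the number of terms is constant on a member of $\mathcal U$, so $\theta$ is surjective.

For injectivity, let $m=[m_i]$ be a row and $n=[n_i]$ a column such that $m_i\otimes n_i=0$ for $\mathcal U$-almost all $i$. For those $i$, choose $y_i,z_i,P_i,Q_i$ as in (3). There are fewer than $\kappa$ pairs of finite matrices over $R$. So $(P_i,Q_i)$, including its sizes, is constant on a member of $\mathcal U$. Then (3) holds for $m,n$ with $y=[y_i]$ and $z=[z_i]$. Hence $m\otimes n=0$.

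**The category.** Let $\mathcal C$ consist of the pairs $(M,\omega)$, where $M$ is a bimodule and $\omega:JM\to M$ is a bimodule map. Morphisms are the bimodule maps compatible with $\omega$. Put
$$(M,\omega)\Box(M',\omega')=\big(M\otimes_RM',\ (\omega\otimes\omega')\theta^{-1}\big).$$
The unit is $R$ with the inverse of the diagonal. Since $J$ is strong monoidal, the constraints of ${}_R\mathcal M_R$ lift to $\mathcal C$, and the forgetful functor to bimodules is strict monoidal. So the forgetful functor $G:\mathcal C\to\mathcal M_k$ is essentially strong with base $R$.

**Monadicity.** Limits in $\mathcal C$ are computed on underlying bimodules. So are cokernels, because $J$ is exact. The functor $G$ reflects isomorphisms.

Any subset $S$ of an object $(M,\omega)$ lies in a subobject of cardinality at most $(|S|+2)^\kappa$. To obtain one, close $S$ in $\kappa^+$ steps under the bimodule operations and the $\kappa$-ary operation $(m_i)\mapsto\omega[m_i]$. This gives the solution set condition, so $G$ has a left adjoint by the adjoint functor theorem [ML, V.6]. Hence $G$ is exact and monadic.

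**The functor $G$ does not preserve coproducts.** Let $V=\bigoplus_{i<\kappa}R$, with standard basis $(b_i)$. Let $W=JV/V$ be the quotient by the classes of constant families. On $M=V\oplus W$ define
$$\omega:JV\oplus JW\to V\oplus W,\qquad \omega(v,w)=(0,\,v+V).$$
Let $O$ be the object $(R,0)$. Every element of $JR$ is the class of a constant family. Therefore each map $r\mapsto(rb_i,0)$ is a morphism $O\to(M,\omega)$.

If $G$ preserved $\coprod_\kappa O$, the induced morphism $\coprod_\kappa O\to(M,\omega)$ would have image $V\oplus0$. The image of a morphism is closed under $\omega$, since $J$ preserves surjections. But $V\oplus0$ is not closed under $\omega$: the $b_i$ are distinct and $\mathcal U$ is nonprincipal, so $[b_i]\in JV$ has nonzero image in $W$.

Thus $G$ has no right adjoint. This proves Theorem D(1). When $R$ is tame, this $G$ satisfies (c) by Theorem 2.1(2). So the hypothesis "(D) or (N)" is needed in both parts 2 and 3 of Theorem A.

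### 4.2. A base that is not tame

Suppose that there is an $\ell$ such that every identity matrix over $L$ factors as $AB$, where $A$ has $\ell$ columns and $B$ has $\ell$ rows. Let
$$\mathcal C=({}_L\mathcal M_L)^{\mathbb N},\qquad G\big((M_i)_i\big)=\prod_iM_i ,$$
with the componentwise tensor product on $\mathcal C$. This is a Grothendieck category closed on both sides.

The functor $G$ is exact, reflects isomorphisms, and has the left adjoint $V\mapsto(L\otimes_kV\otimes_kL)_i$. So it is monadic. It is lax monoidal with base $R=L^{\mathbb N}$. To see that it is essentially strong, we show that
$$\theta:\Big(\prod_iM_i\Big)\otimes_R\Big(\prod_iN_i\Big)\to\prod_i(M_i\otimes_LN_i)$$
is bijective.

Any tensor $m\otimes n$ over $L$ equals $mA\otimes Bn$ for a factorization $AB$ of the identity of the appropriate size. So it is a sum of $\ell$ elementary tensors. Hence $\theta$ is surjective.

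Suppose that $\theta(m\otimes n)=0$, where $m=(m_i)$ is a finite row and $n=(n_i)$ a finite column. For each $i$, choose $(y_i,z_i,P_i,Q_i)$ satisfying (3) for $m_i,n_i$. Let $AB$ and $A'B'$ be factorizations as above of the identity matrices whose sizes are the lengths of $y_i$ and $z_i$. Then
$$(y_iA,\ B'z_i,\ BP_i,\ BQ_iA')$$
also satisfies (3), and its sizes do not depend on $i$. These data assemble to a solution of (3) over $R$. So $m\otimes n=0$, and $\theta$ is injective.

The unit of $\mathcal C$ is the coproduct of its components. For this coproduct the comparison map is the inclusion $\bigoplus_{\mathbb N}L\to\prod_{\mathbb N}L$, which is not surjective. So $G$ has no right adjoint. This proves Theorem D(2).

**Optimality of (T1).** Such algebras $L$ exist, by a construction in the style of Leavitt. Let $k$ be a countable field and $V$ a vector space of countably infinite dimension. An isomorphism $V\cong\bigoplus_{\mathbb N}V$ gives projections $a_s$ and injections $b_t$ in $\operatorname{End}_k V$. They satisfy $a_sb_s=1$, and $a_sb_t=0$ for $s\ne t$.

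The subalgebra $L$ that they generate is countable, and all identity matrices over it have inner rank $1$. Then $|L^{\mathbb N}|=2^{\aleph_0}$. So Theorem A(3) becomes false, in ZFC, if "fewer than" in (T1) is replaced by "at most".

**Necessity of tameness for powers of simple algebras.** Let $L$ be a simple $k$-algebra. The elements $r$ with $\sup_m\operatorname{rk}(rI_m)<\infty$ form a two-sided ideal, because inner rank is subadditive and does not increase under multiplication.

If this ideal is zero, then $L$ satisfies (T2), and so does $L^{\mathbb N}$. Otherwise the ideal contains $1$, and the counterexample above applies. Thus the conclusion of Theorem A(3) holds for all $G$ with base $L^{\mathbb N}$ if and only if $L^{\mathbb N}$ is tame.

### 4.3. Right exactness

Let $\mathcal C$ be the category of torsion-free abelian groups. It is a full reflective subcategory of $\mathcal M_{\mathbb Z}$, so the inclusion $G$ is monadic. It contains $\mathbb Z$ and is closed under tensor products and direct sums. So $G$ is strong monoidal, preserves coproducts, and (D) holds.

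The cokernel of $2:\mathbb Z\to\mathbb Z$ in $\mathcal C$ is zero, and $G$ does not preserve it. Hence $G$ has no right adjoint. This proves Theorem D(3). ∎

## References

* [Bl] A. Blass, *Exact functors and measurable cardinals*, Pacific J. Math. 63 (1976), 335–346.
* [BLV] A. Bruguières, S. Lack, A. Virelizier, *Hopf monads on monoidal categories*, Adv. Math. 227 (2011), 745–800; arXiv:1003.1920.
* [De] M. Demirdilek, *Grothendieck–Verdier functors*, arXiv:2601.14812.
* [DSS] C. Douglas, C. Schommer-Pries, N. Snyder, *The balanced tensor product of module categories*, arXiv:1406.4204.
* [EM] P. Eklof, A. Mekler, *Almost Free Modules*, revised edition, North-Holland, 2002.
* [Gh] A. Ghobadi, *Hopf monads: a survey with new examples and applications*, arXiv:2205.05310.
* [Je] T. Jech, *Set Theory*, third edition, Springer, 2003.
* [Li] F. E. J. Linton, *Coequalizers in categories of algebras*, Lecture Notes in Math. 80, Springer, 1969, 75–90.
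* [ML] S. Mac Lane, *Categories for the Working Mathematician*, second edition, Springer, 1998.
* [Sh] K. Shimizu, *On unimodular finite tensor categories*, arXiv:1402.3482.
* [Sz1] K. Szlachányi, *Adjointable monoidal functors and quantum groupoids*, arXiv, January 2003; in *Hopf Algebras in Noncommutative Geometry and Physics*, Dekker, 2005.
* [Sz2] K. Szlachányi, *The monoidal Eilenberg–Moore construction and bialgebroids*, J. Pure Appl. Algebra 182 (2003), 287–315; arXiv:math/0208198.
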